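\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\la{\lambda}
\newcommand\ph{\varphi}
\newcommand\bU{\mathbf U}
\newcommand\C{{\cal C}}
\newcommand\D{{\cal D}}
\newcommand\CO{{\cal O}}
\newcommand\CX{{\cal X}}
\newcommand\CY{{\cal Y}}
\newcommand\gq{\mathfrak q}
\newcommand\oF{\overline F}
\newcommand\oO{\overline{\cal O}}
\newcommand\hO{\widehat{\cal O}}

\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Supp{Supp}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Aut{Aut}

\theoremstyle{plain} \swapnumbers
\newtheorem{pr}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lm}[subsection]{Lemma}
\newtheorem{cor}{Corollary}[subsection]

\theoremstyle{definition}
\newtheorem{rk}[cor]{Remark}

\begin{document}

\title{Sufficient jet order for wild jumps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

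\maketitle

A wildly ramified covering of a surface can be examined one curve at a
time. Over a curve that is not contained in the branch locus, it induces
extensions of ordinary local fields, and classical ramification theory
applies to these. The method goes back to Deligne \cite{De76} and
Brylinski \cite{Br}. To use it, one must know how the outcome depends on
the curve. Zhukov \cite{Z} showed that a jet of uniformly bounded order
determines the wild ramification jumps. The purpose of this note is to
give a short proof of his theorem.

The setting is the following:

$\bullet$ $k$ is an algebraically closed field of characteristic $p>0$;

$\bullet$ $\CX$ is a normal surface over $k$, not necessarily of finite
type;

$\bullet$ $L/K$ is a finite Galois extension of the function field of
$\CX$, with branch locus $R$.

For solvable $L/K$, Theorem 4.1 of \cite{Z} provides a non-decreasing
sequence of integers $\Delta(i)\ge i^2$ such that two primitive arcs
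$\C,\D$ centered at the same regular point of $\CX$, and not lying in
$R$, have the same wild jumps as soon as
\[
(\C.\D)\ge\bigl((\C.R)+\max(M_\C,M_\D)\bigr)\,\Delta(\max(E_\C,E_\D)).
\]
Here $E$ is the multiplicity of an arc, and $M$ is the number of blow-ups
that resolve it. We prove this for an arbitrary Galois group, with
$\Delta(i)=\max(m,i^2)$ for a single constant $m$ (Theorem \ref{main} and
Corollary \ref{Zh}).

The original proof climbs a tower of Kummer and Artin--Schreier
extensions. At each step the covering is brought to a normal form, and
the singularities of the lifted arcs are estimated by means of
Hamburger--Noether expansions. We know of no other proof of the full
statement. The closest later results also resolve the preimage of the
curve in the covering. In this way Saito \cite[\S2.1]{Sa} proves that the
total dimension of a sheaf restricted to a curve is stable under
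perturbations of high order, the order depending on the curve. Zhou
\cite{Zhou} bounds the number of blow-ups and obtains an explicit order
for the zero loci of transverse test functions.

Here the singularities of the preimage play no role. We regard a lifting
of an arc as a point of the covering with values in an algebraic closure
of $k((X))$, and make two observations. Close arcs have close liftings
(Lemma \ref{near}), whereas different liftings of one arc stay apart
(Lemma \ref{far}). Since the Galois group of $k((X))$ acts by isometries,
it must permute the liftings of two close arcs in the same way. It only
remains to see that arcs with a large intersection number are close after
a change of parameter (Lemma \ref{param}).

The isometry argument is the one that proves Krasner's lemma, and Lemma
\ref{near} is a form of the continuity of roots; see
\cite[Ch.~II, \S2]{La}. The resulting principle of local constancy is
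well known in other settings \cite{De84,Ki}. The fixed-point ideals in
Lemma \ref{far} are used in both \cite{Sa} and \cite{Zhou}. A quantity
very similar to the threshold of our Proposition \ref{kras} occurs in
Zhou's bound, multiplied by a factor exponential in the number of
blow-ups. The induction in Lemma \ref{param} is modelled on the one
Zhukov uses for Artin--Schreier extensions \cite[Prop.~6.1]{Z}. None of
the results of these papers is used below.

The proof preserves the whole ramification filtration, not just the
jumps. Thus it also removes the restriction on the Galois group in
\cite[Theorem 9.1]{Z} and answers \cite[Question 2.5]{Z} on Swan
conductors; see section \ref{strong}.

\section{Notation and standard facts}

\subsection*{Local fields}

Put $F=k((X))$ and fix an algebraic closure $\oF$. The $X$-adic valuation
has a unique extension $v$ to $\oF$; let $\oO$ be its valuation ring. By
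uniqueness, $v$ is invariant under $\Gamma=\Aut(\oF/F)$. For two ring
homomorphisms $\ph,\psi:S\to\oO$ put
\[
v(\ph-\psi)=\inf_{s\in S}v(\ph(s)-\psi(s))\in[0,\infty].
\]
This quantity satisfies the ultrametric inequality. It does not change if
$\ph$ and $\psi$ are composed with the same automorphism of $S$, or with
the same element of $\Gamma$.

Let $F'/F$ be a finite Galois extension with lower ramification groups
$H_j$. Its \emph{wild jumps} are the numbers
\[
w^{(i)}(F'/F)=\frac{\min\{j\ge1: p^i\nmid|H_j|\}-1}{(H_0:H_1)},
\qquad i\ge1.
\]
We shall only need that they are invariant under isomorphisms of
extensions of valued fields.

\subsection*{Coverings of surfaces}

A \emph{surface} $\CX$ is a connected normal Noetherian $k$-scheme of
dimension 2 whose points of codimension 2 have residue field $k$. (The
Noetherian condition is tacit in \cite{Z}, where finite affine coverings
are used.) Let $K$ be its function field and $L/K$ a Galois extension
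with group $G$ of finite order $n$. Let $\CY$ be the normalization of
$\CX$ in $L$. The \emph{branch locus} $R\subset\CX$ is the image of
$\Supp\Omega^1_{\CY/\CX}$, with its reduced structure.

For a non-empty affine open subscheme $\Spec A\subset\CX$, we always
write $B$ for the integral closure of $A$ in $L$, and $I\subset A$ for
the ideal of $R$. Since $A$ is normal and Noetherian, $B$ is finite over
$A$, and $B^G=A$.

\section{Arcs}

This section recalls the notions of \cite[\S3]{Z} that enter the
statement.

\subsection*{Numerical invariants}

An \emph{arc} is a non-constant $k$-morphism $\C:\Spec k[[X]]\to\CX$.
Its \emph{center} $P=P_\C$, the image of the closed point, will always be
a regular point of codimension 2. Thus $\C$ is given by a local
homomorphism
\[
f^\C:\hO_{\CX,P}\simeq k[[T,U]]\longrightarrow k[[X]].
\]
The kernel of $f^\C$ is principal; let $g_\C$ be a generator. The
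\emph{multiplicity} $E_\C$ is the minimum of $v\circ f^\C$ on the maximal
ideal. The arc is \emph{regular} if $E_\C=1$, and \emph{primitive} if
$k[[X]]$ is the normalization of the image of $f^\C$. If $\la$ is a
$k$-automorphism of $k[[X]]$, we write $\la\C$ for the arc given by
$\la f^\C$.

For primitive arcs one puts $(\C.\D)=v(f^\C(g_\D))$ if $P_\C=P_\D$, and
$(\C.\D)=0$ otherwise. By purity of the branch locus \cite[\S41]{N}, $R$
has a local equation $r$ at the regular point $P_\C$, and one puts
$(\C.R)=v(f^\C(r))$. In other words, if $P_\C\in\Spec A$, then
\begin{equation}
\label{CR}
(\C.R)=\min_{a\in I}v(f^\C(a)).
\end{equation}
The set of arcs with $(\C.R)<\infty$ is denoted by $\bU_\CX$.

\subsection*{Monoidal transformations}

A primitive arc $\C$ factors uniquely through the blow-up of its center.
This gives a primitive arc $\C_1$, the \emph{strict transform} of $\C$.
The least number of such steps after which the arc is regular is finite
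and is denoted by $M_\C$. For primitive arcs with a common center we have
\begin{equation}
\label{Noether}
E_{\C_1}\le E_\C,\qquad (\C.\D)=E_\C E_\D+(\C_1.\D_1).
\end{equation}
The equality is M.~Noether's classical formula; see \cite[2.3.2]{Ca}.
Both relations come from the fact that an equation $t$ of the exceptional
curve at $P_{\C_1}$ has order $E_\C$ along $\C_1$, while $g_\D/t^{E_\D}$
is an equation of the strict transform of $\D$ there.

\subsection*{The extension attached to an arc}

Let $\C\in\bU_\CX$ and $P_\C\in\Spec A$. Regard $F$ as an $A$-algebra via
$f^\C$. The generic point of the arc lies outside $R$, so $B\otimes_AF$
is a product of copies of a finite Galois extension $L_\C/F$. The wild
jumps of $L/K$ at $\C$ are by definition
\[
w^{(i)}_\C(L/K)=w^{(i)}(L_\C/F).
\]

By a \emph{lifting} of $\C$ we shall mean a homomorphism $\ph:B\to\oF$
that agrees with $f^\C$ on $A$. As $B$ is integral over $A$, liftings
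exist and take their values in $\oO$. For any lifting,
$L_\C=F(\ph(B))$.

A $k$-automorphism $\la$ of $k[[X]]$ extends to an automorphism of $\oF$
that preserves $v$. It carries the liftings of $\C$ to those of $\la\C$,
and $L_\C/F$ to $L_{\la\C}/F$. In particular, $\C$ and $\la\C$ have the
same wild jumps.

\section{Main theorem}

\begin{thm}
\label{main}
Let $\CX$ be a surface over $k$ and $L/K$ any finite Galois extension of
its function field. There is a positive integer $m$ with the following
property. If $\C,\D\in\bU_\CX$ are primitive arcs with the same center,
and
\begin{equation}
\label{hyp}
(\C.\D)\ge m\,(\C.R)+\max(M_\C,M_\D)\,E_\C E_\D,
\end{equation}
then $L_\C=L_{\la\D}$ for some $k$-automorphism $\la$ of $k[[X]]$. Hence
$w^{(i)}_\C(L/K)=w^{(i)}_\D(L/K)$ for all $i$.
\end{thm}

The proof is given in the next two sections. Theorem 4.1 of \cite{Z} is
the solvable case of the following corollary.

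\begin{cor}
\label{Zh}
There is a non-decreasing sequence of positive integers $\Delta(i)\ge i^2$
such that $L/K$ has the same wild jumps at any two primitive arcs
$\C,\D\in\bU_\CX$ with the same center that satisfy
\[
(\C.\D)\ge\bigl((\C.R)+\max(M_\C,M_\D)\bigr)\,\Delta(\max(E_\C,E_\D)).
\]
\end{cor}

\begin{proof}
For $\Delta(i)=\max(m,i^2)$ this inequality implies \eqref{hyp}.
\end{proof}

\begin{rk}
Some dependence on $M_\C,M_\D$ is unavoidable. Take $\CX=\Spec k[t,u]$
and the extension $x^p-x=t^{-1}$. Let $l\ne p$ be a prime, and let $N>l$
be prime to $l$. For the arcs $\C:(t,u)=(X,0)$ and $\D:(t,u)=(X^l,X^N)$
we have $(\C.R)=E_\C=1$, $E_\D=l$ and $(\C.\D)=N$. The jumps are $1$ and
$l$, however large $N$ is.
\end{rk}

\section{Liftings of close arcs}

In this section we fix an affine open subscheme $\Spec A\subset\CX$. All
arcs belong to $\bU_\CX$ and have their centers in $\Spec A$, and the
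maps $f^\C$ are restricted to $A$. If $\ph$ is a lifting of $\C$, then so
are $\ph\sigma$ for $\sigma\in G$ and $\gamma\ph$ for $\gamma\in\Gamma$.

\begin{lm}
\label{near}
Let $\ph$ and $\psi$ be liftings of $\C$ and $\D$. Then for some
$\sigma\in G$
\[
v(\ph-\psi\sigma)\ge\frac1n\,v(f^\C-f^\D).
\]
In particular, $G$ acts transitively on the liftings of one arc.
\end{lm}

\begin{proof}
Put $N=v(f^\C-f^\D)\le\infty$, and let $b\in B$. The polynomial
$\prod_{\sigma\in G}(T-\sigma b)$ has coefficients in $A$. Therefore all
coefficients of
\[
\prod_{\sigma}(T-\psi(\sigma b))-\prod_{\sigma}(T-\ph(\sigma b))
\]
have valuation at least $N$. Substitute $T=\ph(b)\in\oO$. The second
product vanishes, so one of the $n$ factors of the first has valuation at
least $N/n$. Thus $B$ is the union of the $k$-subspaces
\[
\{b\in B: v(\ph(b)-\psi(\sigma b))\ge N/n\},\qquad\sigma\in G.
\]
A vector space over an infinite field is not a finite union of proper
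subspaces, so one of them is $B$. The last assertion is the case
$N=\infty$.
\end{proof}

\begin{lm}
\label{far}
There is a positive integer $c$, depending only on $A$ and $L$, such that
\[
v(\ph\sigma-\ph\tau)\le c\,(\C.R)
\]
for every arc $\C$, every lifting $\ph$ of $\C$, and all $\sigma\ne\tau$
in $G$.
\end{lm}

\begin{proof}
Replacing $\ph$ with $\ph\tau$, we may assume $\tau=1$. Let $J\ne0$ be
the ideal of $B$ generated by all $\sigma b-b$. The identity
\[
\sigma(bb')-bb'=b(\sigma b'-b')+b'(\sigma b-b)+(\sigma b-b)(\sigma b'-b')
\]
shows that $b\mapsto\sigma b-b$ is an $A$-derivation $B\to J/J^2$. Its
image generates $J/J^2$, so $J/J^2$ is a quotient of $\Omega^1_{B/A}$.

Let $\gq\supset J$ be a prime of $B$. As $B$ is a domain, $J_\gq\ne0$,
and $(J/J^2)_\gq\ne0$ by Nakayama's lemma. Hence
$\gq\in\Supp\Omega^1_{B/A}$, and so $\gq\supset I$. This proves
$I\subset\sqrt J$. Since $I$ is finitely generated, $I^c\subset J$ for
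some $c$, and we take one $c$ for all $\sigma\ne1$.

By \eqref{CR}, there is $a\in I$ with $v(\ph(a))=(\C.R)$. As $a^c\in J$,
the element $\ph(a)^c$ is an $\oO$-linear combination of differences
$\ph(\sigma b)-\ph(b)$. One of these has valuation at most $c\,(\C.R)$.
\end{proof}

Since $(\C.R)$ is finite, the two lemmas show that $G$ acts simply
transitively on the liftings of $\C$. A lifting $\ph$ therefore defines a
homomorphism
\[
\rho_\ph:\Gamma\to G,\qquad \gamma\,\ph=\ph\,\rho_\ph(\gamma).
\]
Its kernel consists of the $\gamma$ that fix $\ph(B)$ pointwise. Thus
$L_\C$ is the fixed field of $\Ker\rho_\ph$ in the separable closure of
$F$.

\begin{pr}
\label{kras}
Suppose that $v(f^\C-f^\D)>nc\,(\C.R)$. Then for every lifting $\ph$ of
$\C$ there is a lifting $\psi$ of $\D$ with $\rho_\ph=\rho_\psi$. In
particular, $L_\C=L_\D$.
\end{pr}

\begin{proof}
For homomorphisms $\chi,\chi':B\to\oO$, write $\chi\sim\chi'$ if
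$v(\chi-\chi')>c\,(\C.R)$. This is an equivalence relation, and it is
preserved by $G$ and by $\Gamma$. By Lemma \ref{near}, $\D$ has a lifting
$\psi\sim\ph$. For any $\gamma\in\Gamma$,
\[
\ph\,\rho_\ph(\gamma)=\gamma\,\ph\ \sim\ \gamma\,\psi
=\psi\,\rho_\psi(\gamma)\ \sim\ \ph\,\rho_\psi(\gamma).
\]
Now Lemma \ref{far} gives $\rho_\ph(\gamma)=\rho_\psi(\gamma)$.
\end{proof}

\section{Proof of the theorem}

\begin{lm}
\label{param}
Let $\C,\D$ be primitive arcs with the same center $P$, and put
$M=\max(M_\C,M_\D)$. Let $N$ be a positive integer such that
\[
(\C.\D)\ge N+ME_\C E_\D.
\]
Then $v(f^\C-\la f^\D)\ge N$ for some $k$-automorphism $\la$ of $k[[X]]$.
\end{lm}

\begin{proof}
We use induction on $M$. If $M=0$, both arcs are regular. In the maximal
ideal of $\hO_{\CX,P}$, the elements of order greater than 1 along $\C$
form a proper subspace, and likewise for $\D$. Choose $t$ outside both
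subspaces. Then $f^\C$ and $f^\D$ restrict to isomorphisms
$k[[t]]\to k[[X]]$. Hence there is $\la$ such that $f^\C=\la f^\D$ on
$k[[t]]$, and
\[
\hO_{\CX,P}=k[[t]]\oplus(g_\D).
\]
On the second summand $\la f^\D$ vanishes, while the values of $f^\C$
have order at least $(\C.\D)\ge N$.

If $M>0$, blow up $P$. Then $\max(M_{\C_1},M_{\D_1})=M-1$, and
\eqref{Noether} gives
\[
(\C_1.\D_1)\ge N+(M-1)E_{\C_1}E_{\D_1}>0.
\]
So $\C_1$ and $\D_1$ have the same center $P_1$, and the induction
hypothesis provides $\la$ for them. The same $\la$ works for $\C$ and
$\D$, because $f^\C$ and $f^\D$ are obtained from $f^{\C_1}$ and
$f^{\D_1}$ by composing with one and the same map between the completed
local rings at $P$ and $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cover $\CX$ by finitely many affine open subschemes, let $c$ be the
largest of the constants that Lemma \ref{far} attaches to them, and put
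\[
m=nc+1.
\]
Let $\C,\D$ satisfy \eqref{hyp}. We claim that
$v(f^\C-\la f^\D)>nc\,(\C.R)$ for some $\la$. If $(\C.R)>0$, this follows
from Lemma \ref{param} with $N=m\,(\C.R)$. If $(\C.R)=0$, take
$\la=\mathrm{id}$: two arcs with the same center agree modulo $X$. Now
apply Proposition \ref{kras} to $\C$ and $\la\D$, on a member of the
covering that contains their center.
\end{proof}

\section{Ramification filtration and Swan conductors\label{strong}}

For a lifting $\ph$ of $\C\in\bU_\CX$, the map $\rho_\ph$ embeds
$\Gal(L_\C/F)$ into $G$. Denote by $G_j(\ph)\subset G$ the image of the
$j$th ramification group.

\begin{thm}
\label{filt}
Let $m=nc+1$ be as above, and let $\C,\D$ satisfy the hypotheses of
Theorem \ref{main}. Then for every lifting $\ph$ of $\C$ there is a
lifting $\psi$ of $\D$ such that $G_j(\ph)=G_j(\psi)$ for all $j\ge-1$.
\end{thm}

\begin{proof}
In the preceding proof, Proposition \ref{kras} yields a lifting $\psi'$
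of $\la\D$ with $\rho_{\psi'}=\rho_\ph$, whence $G_j(\psi')=G_j(\ph)$.
Extend $\la$ to $\oF$ and put $\psi=\la^{-1}\psi'$. Then
$\rho_\psi(\gamma)=\rho_{\psi'}(\la\gamma\la^{-1})$. As $\la$ preserves
$v$, we get $G_j(\psi)=G_j(\psi')$.
\end{proof}

\begin{cor}
Let $P$ be a regular point of codimension 2 on $\CX$. Let $C,C'$ be
distinct prime divisors through $P$ that are regular at $P$ and are not
contained in $R$. If $(C.C')_P\ge m\,(C.R)_P$, then the ramification
filtrations in $G$ defined by $C$ and by $C'$ at $P$ are conjugate.
Consequently, every finite-dimensional representation of $G$ over a field
of characteristic different from $p$ has the same Swan conductor at $P$
along $C$ as along $C'$.
\end{cor}

\begin{proof}
Identify the completed local rings of $C$ and $C'$ at $P$ with $k[[X]]$.
This gives regular arcs $\C,\D\in\bU_\CX$ with $(\C.\D)=(C.C')_P$ and
$(\C.R)=(C.R)_P$, so \eqref{hyp} holds. The factors of $B\otimes_AF$,
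formed via $f^\C$, are the completions of the function fields of the
curves over $C$ at the places over $P$. Hence the filtrations defined by
$C$ at $P$ are the $(G_j(\ph))_j$, where $\ph$ runs over the liftings of
$\C$. The same holds for $C'$ and $\D$, and Theorem \ref{filt} applies.
Finally, the Swan conductor of a representation depends only on the
conjugacy class of the filtration.
\end{proof}

Thus Questions 2.1 and 2.5 of \cite{Z} have affirmative answers for every
finite Galois group, with the divisor $R_0=mR$.

\begin{thebibliography}{99}

\bibitem{Br} J.-L. Brylinski, \emph{Th\'eorie du corps de classes de Kato
et rev\^etements ab\'eliens de surfaces}, Ann. Inst. Fourier {\bf33}
(1983), no.~3, 23--38.

\bibitem{Ca} A. Campillo, \emph{Algebroid curves in positive
characteristic}, Lecture Notes in Math. {\bf813}, Springer, 1980.

\bibitem{De76} P. Deligne, letter to L. Illusie, 1976, unpublished.

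\bibitem{De84} P. Deligne, \emph{Les corps locaux de caract\'eristique
$p$, limites de corps locaux de caract\'eristique $0$}, in:
Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann,
1984, 119--157.

\bibitem{Ki} M. Kisin, \emph{Local constancy in $p$-adic families of
Galois representations}, Math. Z. {\bf230} (1999), 569--593.

\bibitem{La} S. Lang, \emph{Algebraic number theory}, 2nd ed., Springer,
1994.

\bibitem{N} M. Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem{Sa} T. Saito, \emph{Characteristic cycle and the Euler number of
a constructible sheaf on a surface}, J. Math. Sci. Univ. Tokyo {\bf22}
(2015); arXiv:1402.5720.

\bibitem{Zhou} T. Zhou, \emph{On the stability of vanishing cycles of
\'etale sheaves in positive characteristic}, arXiv:2307.00416.

\bibitem{Z} I. Zhukov, \emph{Ramification of surfaces: sufficient jet
order for wild jumps}, arXiv:math/0201071.

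\end{thebibliography}

\end{document}
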